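# The critical density of the exclusion process with sitewise disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The totally asymmetric exclusion process with random sitewise jump rates has a plateau in its current-density relation, which begins at a critical density $\rho_c$. Upper and lower bounds on $\rho_c$ are proved which depend only on the mean waiting time and are optimal among such bounds. The upper bound doubles the width of the plateau obtained by Sly. For independent rates, $\rho_c$ is determined by an open system of $L$ sites up to an error $L^{-1/2+o(1)}$. This leads to exact asymptotics in two opposite regimes: Krug's zero range bound becomes exact at strong disorder, and the new lower bound gives the width of the plateau at weak disorder. Finally, the conjecture that full segregation of the slow sites minimizes the current is disproved.

## 1 Introduction

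The totally asymmetric exclusion process is the standard model of single file transport. Each site of the integer lattice holds at most one particle, and a particle at $x$ jumps to $x+1$ at rate $p(x)$ if that site is vacant. Let the rates be independent, identically distributed random variables in $[c,1]$, where $c>0$ is the lower edge of their support. The main example is binary disorder, with $p(x)=c$ on a fraction $\phi$ of the sites and $p(x)=1$ elsewhere.

Tripathy and Barma [1] observed that the current $J(\rho)$ then takes the constant value $c/4$ on a whole interval of densities $[\rho_c,1-\rho_c]$. The problem considered here is to locate $\rho_c$. Since the stationary states are not known explicitly, the available estimates mostly come from simulations or mean field approximations [1–3].

To describe the rigorous results, introduce the reduced waiting times and their average,
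$$m_x=c/p(x),\qquad \mu=\langle m_x\rangle .$$
For binary disorder $1-\mu=(1-\phi)(1-c)$. Krug [4] compared the model with the pure system and with a zero range process, and obtained
$$\rho_c\ge\rho_0=\frac{1-\sqrt{1-c}}2,\qquad \rho_c\ge\rho_{\rm Z}=\Big\langle\frac{m_x}{4-m_x}\Big\rangle. \tag{1}$$
He wrote the second bound for binary rates, where $\rho_{\rm Z}=\phi/3+c(1-\phi)/(4-c)$. Following [1], he also proposed
$$\rho_c\le\rho_{\rm FS}=\phi/2+(1-\phi)\rho_0. \tag{2}$$
This rests on the unproved hypothesis that the current is smallest when all slow sites form a single stretch.

The existence of the plateau was proved much later. For general independent rates Sly [5] showed that
$$\rho_c\le(1+\mu)/4. \tag{3}$$
Bahadoran and Bodineau [6] proved that $\rho_c\to\rho_0$ for dilute defects, under an assumption which they verified for distributions with a thin tail at $c$. To my knowledge, (1) and (3) are the best general bounds in the literature. They are far apart. As $\mu\to0$ the lower bounds vanish while (3) tends to $1/4$. As $c\to1$ they allow the width $1-2\rho_c$ to have any order between $1-c$ and $\sqrt{1-c}$.

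In this article I close both gaps. Below, $C$ denotes an absolute constant. The first result holds for every stationary ergodic sequence of rates:
$$\frac{1-\sqrt{1-\mu}}2\le\rho_c\le\frac\mu2. \tag{4}$$
The upper bound doubles the plateau guaranteed by (3), and the lower bound improves on $\rho_0$. Together they fix $\rho_c$ within a factor of two. Neither can be improved if only $\mu$ is known.

For independent rates with any distribution I then prove
$$\rho_{\rm Z}\le\rho_c\le(1+C\mu^{1/5})\,\rho_{\rm Z} \tag{5}$$
and
$$1-\mu-C(1-c)^{1+1/600}\le(1-2\rho_c)^2\le1-\mu. \tag{6}$$
In the binary case these give the exact asymptotics
$$\rho_c\sim\frac\phi3+\frac c4\quad(\phi,c\to0),\qquad 1-2\rho_c\sim\sqrt{(1-\phi)(1-c)}\quad(c\to1,\ \phi\text{ fixed}). \tag{7}$$

The last result is that the hypothesis behind (2) is false. For *every* $c,\phi\in(0,1)$ there is a stationary ergodic binary sequence of rates, with slow fraction $\phi$ and a plateau at $c/4$, for which
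$$\rho_c>\rho_{\rm FS}. \tag{8}$$

Section 2 recalls the directed polymer representation. Section 3 proves (4) and a finite size estimate, from which (5) and (6) are derived in Section 4. Section 5 proves (8), and Section 6 lists what remains open.

## 2 Relation to directed polymers

### 2.1 Waiting times and critical density

Time is measured in units of $1/c$. The jump of particle $k$ from site $x$ is represented by the cell $(x,k)$, in *column* $x$ and *row* $k$. It carries the weight $m_x\omega_{x,k}$, where the $\omega_{x,k}$ are independent exponential variables of mean one.

A path makes forward steps $(x,k)\to(x+1,k)$ and backward steps $(x,k)\to(x-1,k+1)$. Each step raises the *level* $x+2k$ by one, so a path with displacement $x$ and $k$ backward steps has $n=x+2k$ steps. Its weight is the sum over all its cells except the last. Its *value* is defined by
$$\text{value}=\text{weight}-4k=\text{weight}-2n+2x .$$

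Let $T(x,k)$ be the largest weight of a path from the origin to $(x,k)$. Seppäläinen [7] showed that $T(\lfloor Lx\rfloor,\lfloor Ly\rfloor)/L$ has a deterministic limit $\tau(x,y)$, which determines $J$ by convex duality. The convergence also holds in $L^1$. In the form used in [5], the duality says that $J(\rho)\ge c/4$ if and only if $\tau(x,y)\le4(y+\rho x)$ in all directions. This holds at $\rho=1/2$, and only the directions with $x>0$ restrict $\rho$ from below. Hence
$$4\rho_c=\sup_{y\ge0}\,[\tau(1,y)-4y]. \tag{9}$$

I take (9) as the definition of $\rho_c$ for any stationary ergodic sequence $m_x\in[0,1]$. It is the edge of the plateau whenever arbitrarily long stretches with $m_x$ close to one occur, because then $J\le c/4$.

Two consequences of (9) will be used repeatedly.

1. $T$ is an increasing convex function of the $m_x$. So $\rho_c$ cannot decrease if the $m_x$ are increased. By Jensen's inequality, it also cannot decrease if they are replaced by random variables with conditional means $m_x$. Comparisons of this kind are classical in passage percolation [8].

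2. Suppose some rule constructs a path from the origin to column $L$ with $O(L)$ steps. Then its mean value is at most $4\rho_cL+o(L)$. Indeed $T(L,k)$ increases with $k$, so it suffices to apply the $L^1$ convergence on a fine finite grid of values of $k/L$.

### 2.2 Estimates for the pure system

Write $G$ for $T$ when $m_x\equiv1$. Rost's shape theorem [9] and superadditivity give
$$\mathbb E\,G(x,k)\le g=n+\sqrt{n^2-x^2},\qquad 2n-x^2/n\le g\le2n, \tag{10}$$
and $G/g\to1$. In a fixed direction with $|x|/n<1$, the variable $(G-g)/n^{1/3}$ converges in law to a positive multiple of a Tracy–Widom variable [10]. For $|x|\le(1-a)n$ the tail estimates of [11] give
$$\mathbb P(|G-g|>tn^{1/3})\le C_ae^{-t/C_a}. \tag{11}$$

Next fix any $m_x\in[0,1]$, and let $W$ be the largest weight in a finite family of paths. Write each $\omega$ as half the sum of two squared standard Gaussians. Then $\sqrt W$ is a Lipschitz function of these Gaussians, with constant at most $1/\sqrt2$. Gaussian concentration yields
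$$\mathbb P\big(|W-\mathbb EW|>2t\sqrt{\mathbb EW}+t^2+1\big)\le2e^{-t^2}. \tag{12}$$
Using (11) for $|x|\le n/2$ and (12) otherwise, we obtain in all directions
$$\mathbb P(G>2n+tn^{1/3})\le Ce^{-t/C}. \tag{13}$$

Finally, paths confined to $w\ge2$ consecutive columns describe the open exclusion process with $w-1$ sites and all rates equal to one. Its current is $(w+1)/(4w-2)$ [12], so the optimal weight grows by $2-3/(w+1)$ per step. By superadditivity this rate bounds the mean weight of a path that returns to its starting column. Any confined path can be made to return in at most $w$ further steps. Thus the best confined path between two given cells satisfies
$$\mathbb EW\le2n-\frac{3n}{w+1}+2w. \tag{14}$$
By monotonicity, (14) holds for all $m_x\le1$.

## 3 Bounds on the critical density

### 3.1 Bounds in terms of the mean waiting time

Averaging over the rates at fixed $\omega$ gives $\mathbb ET\ge\mu\,\mathbb EG$. For $a>b\ge0$ one has
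$$\max_{n\ge L}\big[b\sqrt{n^2-L^2}-an\big]=-L\sqrt{a^2-b^2}. \tag{15}$$
Take $a=2-\mu$ and $b=\mu$. Then (9) and (10) give $4\rho_c\ge2-2\sqrt{1-\mu}$, with equality for constant $m_x$. This is the lower bound in (4), and also the right hand inequality in (6).

For the upper bound, suppose first that each $m_x$ is $0$ or $1$. The idea is to delete the columns with $m_x=0$. Define $r(x)$ by $r(0)=0$ and $r(x+1)-r(x)=m_x$. A path leads from $(x,k)$ to $(x',k')$ exactly when
$$k'-k\ge\max(0,x-x').$$
Since $r$ is nondecreasing and has increments at most one, the map $(x,k)\mapsto(r(x),k)$ preserves this relation. It is also injective on the cells of nonzero weight.

The nonzero cells of any path to $(L,k)$ are therefore mapped into a path of a pure system ending at $(r(L),k)$. Allowing for the last cell, (10) gives
$$\mathbb E[T(L,k)\mid m]\le2\sum_{x=0}^{L-1}m_x+4k+1. \tag{16}$$

A general sequence is an average of such sequences, $m_x=\int_0^1\mathbf 1\{m_x>\theta\}\,d\theta$. The left hand side of (16) is convex in $m$ and the right hand side is affine. So (16) holds for every sequence in $[0,1]$. Inserting it into (9) proves $\rho_c\le\mu/2$.

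### 3.2 Approximation by finite systems

From here to the end of Section 4 the $m_x$ are independent and identically distributed in $[0,1]$, and $v=1-\mu>0$.

A *crossing* of the block $[b,b')$ is a path from column $b$ to column $b'$ whose cells, apart from the last, lie in the block. Let $Z_L\ge0$ be the largest value of a crossing of $[0,L)$ that starts at the origin, and put
$$\rho_L=\frac{\mathbb EZ_L}{4L}.$$
This has a simple meaning. Feed a segment of $L$ bonds with one particle every four time units, and let the particles queue at the entrance. By path reversal $\mathbb EZ_L$ is the mean time a particle spends in the system, so $L\rho_L$ is the mean number of particles present.

We shall prove that for all $L\ge2$
$$\rho_L\le\rho_c\le\rho_L+C\,(\ln L/v)^{24}L^{-1/2}. \tag{17}$$

The lower bound follows by joining optimal crossings of successive blocks of length $L$. One first limits the number of backward steps in each crossing and then lets this limit increase.

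For the upper bound set
$$\lambda=\ln L,\qquad \ell=\lceil(\lambda/v)^{45}\rceil .$$
We may assume that $L$ is large and $\ell\le L$, since otherwise (17) follows from $\rho_c\le1/2$. An event will be called *overwhelming* if its complement has probability $O(L^{-A})$ for every $A$, uniformly in the distribution of the rates. The intersection of polynomially many such events, with uniform bounds, is again overwhelming.

**Restriction to a finite region.** By (14), the best crossing with $k$ backward steps has mean value at most $4L-6k/(L+1)$. For $k\ge L^3$ and $u\ge0$, (12) shows that its value exceeds $u$ with probability at most $2\exp[-(u+k/L)/CL]$.

Hence the optimal crossing has $k<L^3$ with overwhelming probability, and $\mathbb EZ_L^2\le L^C$. Complements of overwhelming events therefore make negligible contributions to the expectations below. We need only consider paths in the region $|x|,|k|\le L^4$.

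**Long paths lose value.** With overwhelming probability, every path in this region with $n$ steps and displacement $x$ satisfies
$$\text{value}\le2x+\ell-n/\ell. \tag{18}$$

To see this, cut the path into pieces of $\ell$ steps and a shorter remainder. By (13), the weight of the remainder exceeds twice its length by at most $\lambda^2\ell^{1/3}$. It therefore suffices to show that every piece of $\ell$ steps has weight at most $2\ell-1$. Fix the endpoints of a piece, put $w=\lfloor\ell^{2/5}\rfloor$, and distinguish two cases.

Suppose the piece visits at most $w$ columns. For each possible strip, (14) bounds the mean optimal weight by $2\ell-\ell^{3/5}$. By (12) the fluctuations are at most $C\lambda\sqrt\ell$ with overwhelming probability, which is much smaller than $\ell^{3/5}$.

For pieces visiting more than $w$ columns we use the coupling of Sly [5]. By the Chernoff bound, every interval of $w$ columns in the region has $\sum(1-m_x)\ge vw/2$ with overwhelming probability. Fix such an environment.

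Add to each cell an independent variable which is zero with probability $m_x$, and exponential of mean one otherwise. The new weights are those of the pure system. Let $W$ be the largest original weight among pieces visiting more than $w$ columns. Evaluating the new weights along the maximizing piece shows that the conditional mean of $G$, given the original weights, is at least $W+vw/2$. Jensen's inequality then gives
$$\mathbb E(W+vw/2-t)^+\le\mathbb E(G-t)^+ .$$
For $t=2\ell+\lambda^2\ell^{1/3}$ the right hand side is smaller than any power of $1/L$, by (13). Thus $W\le t+1-vw/2$ with overwhelming probability. This is at most $2\ell-1$, because $v\ell^{1/15}\ge\lambda^3$. The proof of (18) is complete.

**Cutting a path into crossings.** Let $b_0<b_1<\dots<b_N$, and take any path from column $b_0$ to column $b_N$. Cut it at its first visit to each $b_i$. Cut it also at its last visit to $b_i$ before it first reaches $b_{i+1}$.

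The pieces are one crossing of each block $[b_i,b_{i+1})$ and at most $N+1$ paths of zero displacement. By (18),
$$\text{value}\le\sum(\text{values of the }N\text{ crossings})+(N+1)\ell. \tag{19}$$

**Doubling the length.** The remaining step is a simplified form of the renormalization in [6]. Estimate (18) takes the place of the assumption made there.

By (18), a crossing of a block of length $L$ with nonnegative value has at most $3L\ell$ steps. Apply (12) to every possible pair of endpoints. With overwhelming probability, every crossing of the block then has value at most
$$\mathbb E[Z_L\mid\text{rates in the block}]+C\lambda\sqrt{L\ell},$$
whatever its starting row.

Use this in (19) with two blocks. It gives
$$\rho_{2L}\le\rho_L+C\lambda\sqrt{\ell/L}.$$
Use it also with one block, for the unrestricted optimal path to $(L,\lfloor yL\rfloor)$. By (9) this gives $\rho_c\le\liminf_{L\to\infty}\rho_L$. Summing the errors over $L,2L,4L,\dots$ proves (17).

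Each $\rho_L$ depends continuously on the distribution of $m_x$. By (17), so does $\rho_c$ wherever $\mu<1$. In particular, let $m_x=1$ on a vanishing fraction of the sites and let $m_x$ be constant elsewhere. Then $\rho_c$ approaches the lower bound in (4), which is therefore optimal.

## 4 Strong and weak disorder

### 4.1 Strong disorder

The lower bound in (5) is Krug's. For the upper bound we may assume that $\mu$ is small, since $\rho_c\le\mu/2\le2\rho_{\rm Z}$. Put
$$\eta=\mu^{1/4},\qquad L=\lceil\mu^{-4}\rceil .$$

**Reduction to sparse columns.** Independently replace each $m_x<\eta$ by $\eta$ with probability $m_x/\eta$, and by zero otherwise. This leaves $\mu$ unchanged and does not decrease $\rho_c$. It increases $\rho_{\rm Z}$ by a factor of at most $1+\eta$. It therefore suffices to treat the new distribution.

Call a column *active* if $m_x>0$. Active columns have density at most $\mu/\eta=\mu^{3/4}$. Divide $[0,L)$ into blocks by cutting just after each active column that is followed by another within distance $\lambda^2$. The number $N$ of blocks satisfies
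$$\mathbb EN\le1+L\lambda^2\mu^{3/2}. \tag{20}$$
Within a block, the active columns $x_1<\dots<x_r$ are more than $\lambda^2$ apart.

**Comparison with the zero range process.** Fix the rates and one block. Consider $r$ servers in series with unlimited waiting room, where customer $k$ needs the service time $m_{x_i}\omega_{x_i,k}$ at server $i$. Feed them with an independent Poisson stream of mean spacing $4-\eta$, and let the system be stationary. Write $D_0(k)$ for the arrival time of customer $k$, and $D_i(k)$ for its departure time from server $i$.

Put $a_i=m_{x_i}/(4-\eta)\le1/3$. We use two classical properties of such queues [13]. An arriving customer finds at least $j$ others at server $i$ with probability $a_i^j$. The times a given customer spends at the different servers are independent exponentials with means $m_{x_i}/(1-a_i)$.

With overwhelming probability, therefore, no customer in the region brings the occupation of a server above $\lambda^2$. Chernoff bounds also give, for all $k\le k'$ in the region,
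$$D_r(k')-D_0(k')\le(1+C\eta)\sum_{i=1}^r\frac{4m_{x_i}}{4-m_{x_i}}+\frac{C\lambda^2}\eta, \tag{21}$$
$$D_0(k')-D_0(k)\le4(k'-k)+\frac{C\lambda^2}\eta. \tag{22}$$

Each active cell corresponds to a service interval. Along any crossing of the block, these intervals follow one another in time without overlap. To check this, let $(x_i,k)$ and $(x_{i'},k')$ be successive active cells of the crossing.

- If $i'\ge i$, the claim follows from $k'\ge k$ and the order of service.
- Otherwise $i'=i-1$, and $k'-k\ge x_i-x_{i-1}>\lambda^2$. Customer $k$ must then leave server $i$ before customer $k'-1$ arrives there, since otherwise that server would hold $k'-k$ customers. The service of $k'$ at server $i-1$ begins no earlier than this arrival.

A crossing from row $k$ to row $k'$ consequently has weight at most $D_r(k')-D_0(k)$. By (21) and (22), its value is at most the right hand side of (21) with a larger constant $C$.

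**Conclusion.** Insert this bound into (19), take expectations and use (20). Since $\ell\le C\lambda^{45}$ here,
$$\rho_L\le(1+C\eta)\rho_{\rm Z}+C\lambda^{47}\mu^{3/2}/\eta .$$
The last term is $O(\mu^{6/5})$, and the error in (17) is smaller still. As $\rho_{\rm Z}\ge\mu/4$, this proves (5).

### 4.2 Weak disorder

Put $\delta=1-c$, so that $1-\delta\le m_x\le1$ and $v\le\delta$. Let
$$\varepsilon=\delta^{1+1/600},\qquad s=\lceil\delta^{-1/8}\rceil,\qquad L=\lceil\delta^{-100}\rceil .$$
To prove the left hand inequality in (6) we may assume that $\delta$ is small and $v>3\varepsilon$. Then $v>\delta^2$ and $\ell\le L$, and the error term in (17) is at most $\delta^{3/2}$.

We must show that an optimal path cannot favor the slower columns appreciably. Optimal paths between given endpoints will be called *geodesics*, either pure or disordered. They are almost surely unique. With overwhelming probability all $\omega\le\lambda^2$ in the region, and we work on this event.

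**Pure geodesics spread over many columns.** Fix two cells in the same column, at most $b$ rows apart, and let $G$ be the pure passage time between them. For a cell $u$ of that column lying between them, integration by parts gives
$$\operatorname{Cov}(G,\omega_u)=\mathbb E\big[\omega_u\mathbf 1\{u\in\text{geodesic}\}\big]\ge\mathbb P(u\in\text{geodesic}).$$
The inequality holds because the indicator increases with $\omega_u$. This way of relating variances to geodesics follows [14].

By (11), $\operatorname{Var}G\le Cb^{2/3}$. Sum over $u$ and apply the Cauchy–Schwarz inequality. The geodesic visits on average at most $Cb^{5/6}$ of the intermediate cells.

Now take a group of $b$ consecutive cells in one column. Let $M$ be the largest number of them that lie on a single pure geodesic, with arbitrary endpoints. For any three of these $M$ cells, the middle one lies on the geodesic between the other two. Summing over the outer pair gives
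$$\mathbb E\binom M3\le Cb^{17/6},\qquad\text{and hence}\qquad \mathbb EM\le Cb^{17/18}.$$

The endpoints in the definition of $M$ can be taken inside the group. So $M$ depends only on the levels spanned by the group, and disjoint groups in one column give independent variables.

Choose $b=\lceil\sqrt s\,\rceil$. A path of at most $s$ steps from a given cell can meet at most $2\sqrt s$ groups in a given column. Hoeffding's inequality now shows that, with overwhelming probability, every pure geodesic of at most $s$ steps visits each column at most $Cs^{35/36}$ times.

Let $H_x$ be the sum of the $\omega$ which such a geodesic collects in column $x$. Then $\sum_xH_x^2\le C\lambda^4s^{71/36}$. The $H_x$ are independent of the rates. A second application of Hoeffding's inequality, now over the rates, gives
$$\sum_x(m_x-\mu)H_x\le C\delta\lambda^3s^{71/72} \tag{23}$$
for all these geodesics, with overwhelming probability.

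**Disordered geodesics are piecewise pure.** Call two cells at most $s$ steps apart *tied* if the two best pure paths between them differ in weight by at most $\delta s\lambda^2$.

In that case some cell $u$ lies on the best path but not on the second best. The best weight through $u$ minus the best weight avoiding $u$ then lies in $[0,\delta s\lambda^2]$. This difference equals $\omega_u$ plus a function of the other weights. Summing over $u$, we find that a given pair is tied with probability at most $C\delta s^3\lambda^2$.

Ties that occupy disjoint ranges of levels are independent. The probability of finding $K$ such ties within $s$ steps of a given cell is therefore at most
$$(C\delta s^7\lambda^2)^K\le(C'\delta^{1/8}\lambda^2)^K .$$
Choose $K$ to be a sufficiently large absolute constant. With probability at least $1-1/L$, this happens at no cell of the region.

The pure weight of a disordered geodesic is at least $1-\delta$ times the pure optimum. So a disordered geodesic of at most $s$ steps is either a pure geodesic or has tied endpoints. Starting from its first cell, repeatedly split off the shortest initial segment which is not a pure geodesic. Fewer than $K$ segments arise, and each becomes a pure geodesic when its last step is removed.

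Thus the disordered geodesic consists of at most $K$ pure geodesics and $K$ single steps. By (23), the sum of $(m_x-\mu)\omega_{x,k}$ along it is at most $C\delta\lambda^3s^{71/72}\le\varepsilon s$.

**Conclusion.** By (18), the optimal crossing of $[0,L)$ has $n$ steps with $L\le n\le3L\ell$. Its weight is at most that of the unrestricted disordered geodesic with the same endpoints. Cut the latter into pieces of at most $s$ steps and apply the last estimate. Using also (10) and (12), we obtain
$$T\le\mu G+2\varepsilon n\le\mu\big(n+\sqrt{n^2-L^2}\big)+3\varepsilon n .$$
Now (15), with $a=2-\mu-3\varepsilon$ and $b=\mu$, gives
$$Z_L\le2L-L\sqrt{(2v-3\varepsilon)(2-3\varepsilon)}\le2L\big(1-\sqrt{v-3\varepsilon}\big).$$

The event of too many ties contributes $O(1)$ to $\mathbb EZ_L$, because (18) gives $Z_L\le3L$. With (17) we conclude that
$$1-2\rho_c\ge\sqrt{v-3\varepsilon}-3\delta^{3/2}.$$
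Since $v\le\delta$, this implies (6).

## 5 The fully segregated arrangement

Let $m_x=1$ on slow sites and $m_x=c$ on fast sites. Constants in this section may depend on $c$ and on other fixed parameters.

Formula (2) amounts to assigning the value $2$ to each slow column and the value $4\rho_0$ to each fast column. It misses the following effect. A path can leave a long slow stretch at any of many rows almost without loss, and it can use this freedom to select a favorable route through the next fast stretch. As in the solution of the slow bond problem [15], a gain on the scale of the fluctuations then becomes a gain per unit length.

### 5.1 Crossing a slow stretch

We need the usual bound on transverse wandering. Consider a pure geodesic of $n$ steps with $|x|/n$ bounded away from one. Outside an event whose probability is smaller than any power of $1/n$, it stays within $n^{0.68}$ columns of the straight line joining its endpoints, at every level.

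Indeed, a cell at distance $d\ge n^{0.68}$ from the line divides the path into parts of $n_1$ and $n_2$ steps. Passing through this cell lowers $g$ by at least $(d^2/n_1+d^2/n_2)/2$, which is at least $n^{0.36}$. By (11), this exceeds the fluctuation of any part whose slope is close to that of the line. For any other part the loss is of order $n_i\ge d/2$, and (12) applies.

Now take a slow stretch of $w$ columns, with $w$ large. Let $k$ lie between $w^{7/5}$ and a fixed multiple of $w^{7/5}$. We claim that the best crossing with $k$ backward steps satisfies
$$\text{value}\ge2w-Cw^{3/5}, \tag{24}$$
outside an event whose probability is smaller than any power of $1/w$. The bound then also holds for the mean, because the value is always at least $-4k$.

Mark the columns $\lfloor w/2^i\rfloor$ and $w-\lfloor w/2^i\rfloor$ for all $i\ge2$ with $w/2^i\ge\sqrt w$. Use only forward steps before the first mark and after the last one. Compared with a weight of two per step, this loses $O(\sqrt w)$.

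Join consecutive marks at distance $d$ by a pure geodesic with $d^{7/5}+O(1)$ steps. The central pair is an exception: it receives all remaining steps, whose number is of order $w^{7/5}$.

Each of these geodesics wanders by at most $Cd^{0.952}$, while its endpoints are at distance at least $d/3$ from the edges. So it stays inside the stretch. By (10) and (11) it loses at most $Cd^{3/5}$. Summing over the marks proves (24).

As a first application, alternate long slow and fast stretches in fixed proportion $\phi:(1-\phi)$. Crossing the fast stretches by forward steps gives $\rho_c\ge\phi/2-o(1)$. Since $\mu\to\phi$ as $c\to0$, the upper bound in (4) is optimal.

### 5.2 An arrangement with a smaller current

Put $R=w^2$, and consider a period of $w$ slow columns followed by $2R$ fast columns. Let $y_0\in(0,\infty)$ attain the supremum (9) for the system with $m_x\equiv c$. That supremum equals $4\rho_0$.

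Fix an integer $N$ and consider the $N$ exits
$$(w,\,j\lceil w^{7/5}\rceil),\qquad j=1,\dots,N,$$
from the slow stretch. By (24), all of them can be reached from the origin with value at least $2w-CR^{3/10}$.

From each exit draw two consecutive straight segments, each with displacement $R$ and $\lfloor y_0R\rfloor$ backward steps. Surround the segments by tubes of half-width $CR^{0.68}$. Let $X_j$ and $X_j'$ be the best values of paths joining the endpoints of the two segments within their tubes. Here every cell is counted with the weight $c\,\omega$, which is at most its true weight.

Lines from different exits are a distance of order $R^{0.7}$ apart, so their tubes are disjoint. The two segments of one line occupy different levels. Hence the $2N$ variables $X_j,X_j'$ are independent.

By the wandering bound, the restriction to tubes is asymptotically irrelevant. Each variable, after subtracting $4\rho_0R$ and dividing by $R^{1/3}$, therefore converges to the same positive multiple of a Tracy–Widom variable. By (11) the rescaled variables are uniformly integrable.

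Let the path use the exit $j^*$ which maximizes $X_j$. The Tracy–Widom law is unbounded above, so the mean of the maximum of $N$ independent copies tends to infinity with $N$. We can thus choose first $N$ and then $w$ so large that
$$\mathbb E\,[X_{j^*}+X'_{j^*}]\ge8\rho_0R+2R^{1/3}.$$
Since $R^{3/10}\ll R^{1/3}$, the mean value collected in one period is at least
$$2w+4\rho_0\cdot2R+R^{1/3}. \tag{25}$$
The first two terms are the value predicted by full segregation.

The choice of $j^*$ involves no column more than $CR^{0.68}$ beyond the middle of the fast stretch. It is therefore independent of all weights used in later periods, and the construction can be repeated with the same mean gain in each period.

It remains to adjust the slow fraction to a prescribed $\phi$. Take $w$ large enough that $w/(w+2R)<\phi$, and keep it fixed. Follow $M$ periods by an additional slow stretch, as long as possible subject to the total slow fraction $\phi'$ staying below $\phi$. Its length grows linearly in $M$.

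By (24) this stretch costs $O(M^{3/5})$ relative to the segregated value, whereas (25) provides a gain $MR^{1/3}$. Repeat the whole pattern periodically, with a uniformly random origin. As $M\to\infty$ we have $\phi'\to\phi$, and the gain per column tends to a positive constant. For large $M$ the critical density therefore exceeds $\rho_{\rm FS}$ evaluated at $\phi$.

Finally, make each fast site slow independently, with the small positive probability that raises the slow fraction to exactly $\phi$. This cannot decrease $\rho_c$. The resulting sequence is stationary and ergodic. It contains arbitrarily long slow stretches, so its maximal current is $c/4$, and by (4) it has a plateau. This proves (8).

At densities between $\rho_{\rm FS}$ and $\rho_c$ this arrangement carries a current strictly below $c/4$. The fully segregated arrangement with the same $c$ and $\phi$ carries exactly $c/4$ there [1,4].

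## 6 Summary and open questions

For stationary ergodic rates with a given mean waiting time, (4) gives the best possible bounds on the critical density. For independent rates, (17) determines $\rho_c$ to any accuracy from a finite system. At strong disorder the slow sites act as isolated servers, and the zero range bound of [4] is asymptotically exact. At weak disorder only the mean waiting time matters, and the plateau opens as a square root with the amplitude given in (7).

The counterexample of Section 5 has correlated rates. It refutes the hypothesis from which (2) was derived, but it does not decide (2) for *independent* binary rates. In that case (7) shows that (2) holds strictly for fixed $\phi$ and $c$ near one, and also for small $\phi$ with $c\le\phi$. By (4) it holds in the limit $c\to0$ for every $\phi$. I have not been able to settle it for all parameters.

The exponents in the error terms of (5) and (6) have not been optimized, and the true corrections are not determined here. It would also be interesting to know which arrangement maximizes $\rho_c$ at given $c$ and $\phi$.
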